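\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{Laminations with Siegel gaps come from polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiwi proved that a q-lamination is the lamination of a complex polynomial
provided that it has no Siegel gaps. We remove this restriction for almost all
rotation numbers: a q-lamination is the lamination of a polynomial as soon as
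the rotation numbers of its Siegel gaps satisfy the Petersen--Zakeri condition
$\log a_n=O(\sqrt n)$. Nothing is assumed about the degree, the number and
periods of the Siegel gaps, or the orbits of the critical sets. In particular,
the corresponding topological polynomial is the finest locally connected model
of a complex polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{thu09} proposed to encode the Julia set of a polynomial of degree
$d$ by an \emph{invariant lamination}, a family of chords of the unit circle
$\uc$ preserved by the angle $d$-tupling map $\si_d$. Among these, Blokh, Mimbs,
Oversteegen and Valkenburg \cite{bmov13} single out the \emph{q-laminations},
which are generated by invariant laminational equivalence relations. Such a
relation $\sim$ has dynamics of its own, namely the \emph{topological
polynomial} induced by $\si_d$ on $\uc/{\sim}$. These objects are meant to be a
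combinatorial picture of actual polynomials, and so one needs to know which of
them belong to a polynomial.

For a polynomial $P$ with connected Julia set, let $\sim_P$ be the equivalence
relation generated by the pairs of angles whose impressions intersect. The
\emph{realization problem} asks which laminational equivalence relations are of
the form $\sim_P$. Kiwi \cite{kiw04} proved that $\sim$ is realized by a
polynomial without irrationally neutral cycles if and only if it has no
\emph{Siegel gaps}, that is, if $\uc/{\sim}$ contains no periodic Jordan curve
on which the return map is an irrational rotation.

Siegel gaps are thus the one case left out of Kiwi's theorem. They cannot be
ignored: a critical portrait without periodic endpoints generates a q-lamination
which is either dendritic or has Siegel gaps \cite{bot26}. Known realization
results concern special critical orbits. A quadratic lamination with an
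invariant Siegel gap is realized for rotation numbers of bounded type by Petersen
\cite{pet96}, and for almost all rotation numbers by Petersen and Zakeri
\cite{pz04}. For bounded type, Zakeri \cite{zak99} found cubic polynomials with
both critical points in any prescribed position on the boundary of a Siegel disk.
Zhang \cite{zha14} proved a Thurston-type theorem for one invariant Siegel disk of
bounded type, when each critical point lies on its boundary or is attracted to a
cycle. A general q-lamination may have several cycles of Siegel gaps, together
with recurrent critical sets which accumulate on them, wandering polygons, or
infinitely many renormalizations.

Some arithmetic restriction has to be expected. If $\theta$ is not a Brjuno
number, then $e^{2\pi i\theta}z+z^2$ has a Cremer point \cite{yoc95}, and its
Julia set has no non-degenerate locally connected monotone image \cite{bo10};
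for the optimality of the Brjuno condition in all degrees see \cite{dlz26}. Let
$\Theta_C$ be the set of irrational $\theta=[a_1,a_2,\dots]\in(0,1)$ with
$\log a_n\le C\sqrt n$ for all $n$, and set $\E=\bigcup_{C>0}\Theta_C$. The set
$\E$ has full measure and contains all numbers of bounded type \cite{pz04}.

\begin{mainthm}
Let $\sim$ be a $d$-invariant laminational equivalence relation such that the
rotation numbers of all its periodic Siegel gaps belong to $\E$. Then there is a
monic polynomial $P$ of degree $d$ with connected Julia set such that $\sim_P$
coincides with $\sim$. The topological polynomial of $\sim$ is the finest locally
connected model of $P$, and its periodic Siegel gaps correspond to Siegel disks
of $P$ with the same rotation numbers.
\end{mainthm}

As in Kiwi's theorem, the Julia set of $P$ need not be locally connected. We do
not settle the case of Brjuno numbers outside $\E$, which form a null set.

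We obtain $P$ as a limit of hyperbolic polynomials in which the Siegel gaps have
become attracting basins and the remaining critical points of the Julia set
escape (Section~\ref{s:approx}). Limits of polynomials with escaping critical
points are also the tool of \cite{kiw05}, where inequivalent angles are kept
apart by periodic rays. But no periodic leaf need separate two angles lying on
different sides of a Siegel gap. We therefore construct curves which run from a
Siegel disk to infinity through a chain of its preimages, and which survive in
the limit.

This takes two steps. In Section~\ref{s:lin} we show that linearizing disks of
attracting fixed points do not degenerate when the multiplier tends radially to
$e^{2\pi i\theta}$, $\theta\in\E$. The input is a uniform estimate for Siegel
disks from Zhang's preprint \cite{zha14}; the use of boundary values in the
multiplier goes back to Yoccoz \cite{yoc95}. In Section~\ref{s:tame} we find a
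chain which converges uniformly, although nothing is known about the postcritical
set. Chains of preimages are the bubble rays of \cite{pet96,yan20}. We combine
them with coding trees \cite{prz86}, Lyubich's count of inverse branches
\cite{lyu83}, and a standard count of words avoiding forbidden factors (cf.\
\cite{mlr12}). The Main Theorem is proved in Section~\ref{s:proof}.

\section{Laminations: definitions and known results}

\subsection{Topological polynomials}

We identify $\uc=\mathbb R/\mathbb Z$ with the boundary of the unit disk $\disk$.
Basic facts of polynomial dynamics are taken from \cite{mil06}.

\begin{dfn}[\cite{bmov13}]
An equivalence relation $\sim$ on $\uc$ is \emph{$d$-invariant laminational} if
its graph is closed, its classes are finite and have pairwise disjoint convex
hulls, and $\si_d$ maps each class onto a class as a positively oriented
covering.
\end{dfn}

Collapse the convex hull of each class to a point. By Moore's theorem the
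resulting quotient $X$ of $\C$ is a plane. Let $K$ and $J$ be the images of
$\ol\disk$ and $\uc$; the points of $J$ are the classes. We identify
$\Omega=X\sm K$ with $\{|z|>1\}$, so that $\Omega$ has \emph{rays} and a
\emph{potential} $\log|z|$, which we extend to $K$ by zero. The components of the
interior of $K$ are called \emph{Fatou domains}; they correspond to the infinite
gaps of the lamination. Set $O=X\sm J$. We use the following known facts
\cite{dou93,bl02,kiw02}.

\smallskip
\noindent(F1) The set $K$ is a full locally connected continuum with boundary
$J$, and all subcontinua of $J$ are locally connected. Fatou domains are Jordan
domains, the closures of two of them share at most one point, and every Jordan
curve in $K$ lies in one such closure. For a Fatou domain $W$ there is a
retraction $r_W:K\to\ol W$ which sends each of the countably many components of
$K\sm\ol W$ to its unique limit point in $\partial W$. The rays landing at
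$y\in J$ cut $X$ into \emph{sectors}, each containing one component of
$K\sm\{y\}$.

\smallskip
\noindent(F2) The map induced by $\si_d$ on $J$ has no wandering non-degenerate
continua. All Fatou domains are eventually periodic, and finitely many are
periodic. The return map on the boundary of a periodic domain is conjugate to
$z^k$, $k\ge2$ (a \emph{hyperbolic} domain), or to a rotation by an irrational
angle $\theta$ (a \emph{Siegel} domain with \emph{rotation number} $\theta$). In
each cycle of Siegel domains, some domain has a critical class on its boundary.

\smallskip
\noindent(F3) The map on $J$ extends to a branched covering $F:X\to X$ of degree
$d$ with $F(z)=z^d$ on $\Omega$. It can be chosen so that in suitable charts
$\xi_W:\ol\disk\to\ol W$ each map $F:\ol W\to\ol{F(W)}$ has the form
$z\mapsto az^k$, $|a|=1$.

\smallskip
The charts give each Fatou domain a complex structure, a \emph{center} and
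\emph{radii}. Two points $x\ne x'$ of $J$ are joined by a unique \emph{regulated
arc} $[x,x']\subset K$, which meets each $\ol W$ either in at most one point or in
two radii. We will also need the following theorem.

\begin{thm}[{\cite[Theorem 7.2.7]{bfmot13}}]\label{t:dend}
A non-degenerate dendrite in $J$ which is mapped into itself by an iterate of $F$
has infinitely many periodic cutpoints.
\end{thm}

\begin{lem}\label{l:thin}
If $[x,x']$ meets no Fatou domain, then its interior contains iterated preimages
of infinitely many distinct cycles.
\end{lem}

\begin{proof}
Let $I$ be an arc in the interior of $[x,x']$. By (F2) there are $a\ge0$, $b\ge1$
such that $T=\bigcup_{k\ge0}F^{a+kb}(I)$ is connected. Let $W$ be a Fatou domain.
Each $F^{-m}(\ol W)$ is a finite union of closed Fatou domains and so meets $I$
in a finite set. Hence $r_W(T)$ is countable. Being connected, it is a point.
Thus $\ol T$ meets every closed Fatou domain in at most one point, and by (F1) it
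is a dendrite. Its cutpoints lie in $T$, because $T$ is connected and dense in
$\ol T$. Now apply Theorem~\ref{t:dend}.
\end{proof}

Let $P$ be a monic polynomial of degree $d$ with connected Julia set $J(P)$ and
filled Julia set $K(P)$. Denote the impression of an angle $t$ by $\Imp(t)$.

\begin{dfn}\label{d:real}
We say that $P$ \emph{realizes} $\sim$ if the sets
$I_x=\bigcup_{t\in x}\Imp(t)$, $x\in J$, are pairwise disjoint continua.
\end{dfn}

In this case $\sim_P$ coincides with $\sim$, since classes are finite. Impressions
cover $J(P)$ and vary upper semicontinuously. Therefore the map $\pi:J(P)\to J$
which sends $I_x$ to $x$ is a continuous monotone semiconjugacy. A monotone map of
$J(P)$ onto a locally connected continuum collapses all impressions \cite{bco11},
hence all the sets $I_x$. So it factors through $\pi$, which means that $\pi$ is
the \emph{finest locally connected model} of $P$.

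\subsection{Two theorems from complex dynamics}

Let $G$ be a branched covering of the sphere of degree at least two. Let $\Pi$ be
the closure of the union of the orbits of its critical values, and let $\Pi'$ be
the accumulation set of $\Pi$. A \emph{multicurve} is a finite family of disjoint,
pairwise non-homotopic Jordan curves in the complement of $\Pi$, each having at
least two points of $\Pi$ on either side. The $(\gamma',\gamma)$-entry of its
\emph{matrix} is the sum of $1/\deg(G|_{\tilde\gamma})$ over the components
$\tilde\gamma$ of $G^{-1}(\gamma)$ homotopic to $\gamma'$.

\begin{thm}[Thurston \cite{dh93}; Cui and Tan \cite{ct11}]\label{t:ct}
Suppose that $G$ has a periodic critical point, that $\Pi'$ is finite, that $G$ is
holomorphic near $\Pi'$, and that all cycles in $\Pi'$ are attracting or
superattracting. Suppose that the matrix of every multicurve has spectral radius
less than $1$. Then there are a rational map $R$ and orientation preserving
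homeomorphisms $\phi_0,\phi_1$ with $\phi_0\circ G=R\circ\phi_1$, which are
conformal and equal on a neighborhood $U$ of $\Pi'$ and isotopic relative to
$\Pi\cup\ol U$.
\end{thm}

\begin{thm}[Zhang \cite{zha14}]\label{t:zhang}
Given $D\ge2$ and $C>0$, there is a non-decreasing function $\omega\le1$ with
$\omega(0+)=0$ and the following property. Let $\Delta$ be an invariant Siegel
disk of a polynomial of degree $D$, with rotation number in $\Theta_C$. If
$\Phi:\disk\to\Delta$ is a Riemann map sending $0$ to the fixed point, then
$|\Phi(z)-\Phi(w)|\le\omega(|z-w|)\,\diam(\Delta)$ for all $z,w\in\disk$.
\end{thm}

In \cite{zha14} this is the upper bound of the Reduced Main Theorem. It is stated
there for the orbit of a critical point on $\partial\Delta$, uniformly over the
numbers of bounded type in $\Theta_C$. That orbit is dense in $\partial\Delta$,
and the bound passes to all of $\Theta_C$ by truncating the continued fraction
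\cite[\S3]{zha14}.

\section{Linearizing disks of attracting fixed points}\label{s:lin}

Let $\Q_D$ be the set of monic centered polynomials of degree $D$ whose Green
function is at most $1$ at all critical points. This set is compact, so the
filled Julia sets of its members lie in one disk, of some diameter $R$.

\begin{thm}\label{t:equi}
Fix $D\ge2$ and $\theta\in\E$. Consider all univalent maps $\vp:\disk\to\C$ such
that $Q(\vp(z))=\vp(\lambda z)$ for some $Q\in\Q_D$ and some
$\lambda=e^{2\pi i(\theta+iy)}$ with $0<y<1$. These maps form a uniformly
equicontinuous family.
\end{thm}

We first need an elementary lemma.

\begin{lem}\label{l:dens}
For $\theta\in\E$ there is $C$ such that $\Theta_C\cap[\theta-y,\theta+y]$ has
measure at least $y/8$ for all $0<y<1$.
\end{lem}

\begin{proof}
Let $I_n$ be the interval of numbers sharing their first $n$ partial quotients
with $\theta=[a_1,a_2,\dots]$. Choose $n\ge1$ with $|I_n|\le y<|I_{n-1}|$. The
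interval $I_{n-1}$ is divided, according to the $n$-th partial quotient $b$, into
consecutive intervals $T_b$ of lengths $1/\big((bq+q')((b+1)q+q')\big)$, where
$0\le q'\le q$ are denominators of convergents. Hence $|T_{b-1}|\le3|T_b|$ and
$|T_1|\ge|I_{n-1}|/3$. Take $T_{a_n},T_{a_n-1},\dots$ for as long as they stay in
$[\theta-y,\theta+y]$. Either we reach $T_1$, or the next interval leaves
$[\theta-y,\theta+y]$. In both cases the intervals taken have total length at
least $y/4$.

The same formula shows that, given the preceding partial quotients, the next one
exceeds $A$ on a set of relative measure at most $2/A$. Choose $C$ with
$\theta\in\Theta_C$ and $\sum_k2e^{-C\sqrt k}\le1/2$. Then $\Theta_C$ fills at
least half of each $T_b$ with $b\le a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equi}]
The map $\vp^{-1}$ extends to a holomorphic map $\kappa$ of the basin of $\vp(0)$
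onto $\C$, with $\kappa\circ Q=\lambda\kappa$. For $\mathrm{Re}\,s>0$ the
quasiconformal map $\chi_s(z)=z|z|^{s-1}$ preserves $\disk$, fixes $1$, and
conjugates multiplication by $\lambda$ to multiplication by
$\lambda_s=e^{2\pi i(\theta+iys)}$. Pull its Beltrami coefficient back by $\kappa$
and extend it by zero. The result is $Q$-invariant and holomorphic in $s$. Let
$H_s(z)=z+O(1/z)$ be its integrating map. Then $Q_s=H_sQH_s^{-1}$ belongs to
$\Q_D$ and depends holomorphically on $s$. The map
$\vp_s=H_s\circ\vp\circ\chi_s^{-1}$ is univalent on $\disk$ and satisfies
$Q_s(\vp_s(z))=\vp_s(\lambda_sz)$; also $\vp_1=\vp$.

We claim that $\vp_s(z)$ is holomorphic in $s$. Let $\kappa_s$ be the Koenigs map
of $Q_s$ with derivative $1$ at the fixed point; it is holomorphic in $s$. We have
$\kappa_s\circ H_s=\vp_s'(0)\,\chi_s\circ\kappa$. Evaluating this at a point where
$\kappa=1$ shows that $\vp_s'(0)$ is holomorphic in $s$. Hence so are all Taylor
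coefficients of $\vp_s(z)=\kappa_s^{-1}(\vp_s'(0)z)$. Since the maps $\vp_s$ are
uniformly bounded, the claim follows.

Fix $z,w\in\disk$ and regard $g=\vp_s(z)-\vp_s(w)$ as a function of
$\tau=\theta+iys$. It is holomorphic and bounded by $R$ on the upper half-plane.
Take $C$ from Lemma~\ref{l:dens} and let $\tau\to\theta'\in\Theta_C$. Along a
subsequence $Q_s$ converges in $\Q_D$, and $\vp_s$ converges to a constant or to a
univalent map. In the latter case the limit has the form $\Phi(az)$, $|a|\le1$,
where $\Phi$ is as in Theorem~\ref{t:zhang}. So the boundary values of $|g|$ are
at most $R\,\omega(|z-w|)$ almost everywhere on $\Theta_C$. By Lemma~\ref{l:dens}
the harmonic measure of $\Theta_C$ seen from $\theta+iy$ is at least
$\eta=1/(16\pi)$. The two-constants theorem now gives
$|\vp(z)-\vp(w)|\le R\,\omega(|z-w|)^{\eta}$.
\end{proof}

\section{Approximation by hyperbolic polynomials}\label{s:approx}

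From now on $\sim$ satisfies the hypothesis of the Main Theorem.

\subsection{Perturbing the topological polynomial}

Let $\Sigma$ be the union of the closures of the periodic Siegel domains. These
closures are pairwise disjoint, since a common point of two of them would be
periodic. Let $V$ be the set of critical values of $F$ in $J$ whose orbits miss
$\Sigma$. Choose numbers $r_n\nearrow1$, $\e_n\searrow0$ and homeomorphisms
$\rho_n$ of $X$, converging uniformly to the identity and with supports shrinking
to $\Sigma\cup V$, so that:
\begin{enumerate}
\item $\rho_n(\xi_\Delta(z))=\xi_\Delta(r_nz)$ for $|z|\le1$ and every periodic
Siegel domain $\Delta$;
\item $\rho_n(v)$ has potential $\e_n$ for every $v\in V$, and $\rho_n$ is the
identity where the potential is at least $d\e_n$.
\end{enumerate}

Set $G_n=\rho_n\circ F$. Then $G_n(z)=z^d$ where the potential is at least
$\e_n$, so the critical values $\rho_n(v)$, $v\in V$, escape. The orbit of any
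other critical value of $F$ either reaches $\Sigma$, or ends in the cycle of
centers of a hyperbolic domain. Until it reaches $\Sigma$ it runs through a finite
set disjoint from $\Sigma\cup V$, so for large $n$ this part of the orbit is not
affected by $\rho_n$. Also, $G_n$ contracts $\Sigma$ towards the centers.

Thus, for large $n$, every critical orbit of $G_n$ converges to infinity or to the
cycle of centers of a periodic Fatou domain. We call these the \emph{sinks} of
$G_n$. Near them $G_n$ is holomorphic in our charts, and they are attracting or
superattracting. Let $\mathcal B_n\subset X$ be the union of their basins.

The next lemma adapts the Berstein--Levy argument (cf.\ \cite{bfh92}).

\begin{lem}\label{l:noobs}
The matrix of every multicurve of $G=G_n$ has spectral radius less than $1$.
\end{lem}

\begin{proof}
Otherwise there is a multicurve $\Gamma$ whose matrix is irreducible with spectral
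radius at least $1$. For a Jordan curve $\gamma\subset X$ let $D(\gamma)$ be the
disk that it bounds. The set $D(\gamma)\cap\Pi$ depends only on the homotopy class
of $\gamma$, and the components of $G^{-1}(D(\gamma))$ are disks.

Let $\gamma\in\Gamma$ be innermost, and let $\gamma'\in\Gamma$ be homotopic to a
component $\tilde\gamma$ of $G^{-1}(\gamma)$. Suppose that $D(\gamma')$ contains a
curve $\gamma''\in\Gamma$. By irreducibility $\gamma''$ is homotopic to a preimage
$\tilde\beta$ of some $\beta\in\Gamma$. Comparing the points of $\Pi$ enclosed, we
get $\tilde\beta\subset D(\tilde\gamma)$. Hence $\beta\subset D(\gamma)$, a
contradiction. So $\gamma'$ is innermost, and by irreducibility all the disks
$D(\gamma)$, $\gamma\in\Gamma$, are disjoint.

The components of their preimages are then disjoint too, so each curve of $\Gamma$
is homotopic to exactly one preimage of a curve of $\Gamma$. Hence the matrix is
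cyclic, and the degrees which occur in it all equal $1$. Let $m$ be the number of
curves. By lifting homotopies, for each $\gamma\in\Gamma$ and $k\ge1$ there is a
component $D_k$ of $G^{-km}(D(\gamma))$ which is mapped with degree one and
contains the same points of $\Pi$ as $D(\gamma)$.

The compact set $\Pi\cap\bigcup_\Gamma D(\gamma)$ is forward invariant, so it
contains the centers of a cycle of Fatou domains. If the cycle is hyperbolic, one
of these centers is a critical point and lies in some $D_k$, which is impossible.
Otherwise take a domain $\Delta$ of the cycle with a critical point on its
boundary, and $\gamma$ such that $D(\gamma)$ contains its center. If $k$ is a
large multiple of the period, then $G^{km}(\ol\Delta)\subset D(\gamma)$. Hence
$\ol\Delta\subset D_k$, and again $D_k$ contains a critical point.
\end{proof}

\begin{lem}\label{l:semi}
For large $n$ there are a monic centered polynomial $P_n$ of degree $d$ and a
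continuous surjection $h_n:X\to\C$ with $P_n\circ h_n=h_n\circ G_n$, such that:
\begin{enumerate}
\item $h_n$ is a uniform limit of orientation preserving homeomorphisms, and
$h_n(z)=z+o(1)$ at infinity;
\item $h_n^{-1}(h_n(x))=\{x\}$ for $x\in\mathcal B_n$, and $h_n$ maps the critical
points of $G_n$ onto those of $P_n$;
\item $h_n$ is holomorphic near $x\in\mathcal B_n\cap O$ if the orbit of $x$ stays
in $O$ and $G_n$ is holomorphic along it.
\end{enumerate}
\end{lem}

\begin{proof}
This is the Rees--Shishikura construction \cite{shi00,cpt12}. Theorem~\ref{t:ct}
gives a rational map $P_n$ and homeomorphisms $\phi_0,\phi_1$. Sinks outside
$\Pi'$ are superattracting, and the usual adjustment by B\"ottcher coordinates and
twists makes $\phi_0,\phi_1$ conformal and equal near them too. So we may assume
that the set $U$ in Theorem~\ref{t:ct} is a forward invariant neighborhood of all
sinks. Normalize so that $\phi_0(z)=z+o(1)$ at infinity. Then $P_n$ is a monic
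centered hyperbolic polynomial.

Lifting the isotopy repeatedly, we get homeomorphisms $\phi_k$ with
$\phi_k\circ G_n=P_n\circ\phi_{k+1}$ and $\phi_{k+1}=\phi_k$ on $G_n^{-k}(U)$. The
non-constant tracks of the first isotopy form an equicontinuous family of paths
outside $\phi_0(U)$. By hyperbolicity their lifts under $P_n^k$ have exponentially
small diameters. Hence $\phi_k$ converges uniformly to a semiconjugacy $h_n$. Near
each point of $\mathcal B_n$ the sequence $\phi_k$ is eventually constant, which
gives (2) and (3).
\end{proof}

\subsection{The limit polynomial}

To avoid passing to subsequences repeatedly, we fix a free ultrafilter on the
positive integers. All limits in $n$ are taken along it, and ``for large $n$''
means for all $n$ in some set of the ultrafilter. Thus every bounded
equicontinuous sequence of paths converges uniformly.

\begin{lem}\label{l:limit}
The polynomials $P_n$ converge to a polynomial $P$ with connected Julia set. The
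maps $h_n$ converge locally uniformly on $O$ to a map $h$ with
$P\circ h=h\circ F$. Moreover:
\begin{enumerate}
\item $h$ maps each component of $O$ conformally onto a Fatou component of $P$,
and $h|_\Omega$ is the B\"ottcher parametrization of $\C\sm K(P)$;
\item the convergence is uniform on $\Sigma$, so that $h$ extends continuously to
$\Sigma$;
\item if $y\in O$ and $h_n(x_n)\to h(y)$, then $x_n\to y$.
\end{enumerate}
\end{lem}

\begin{proof}
Where the potential exceeds $\e_n$, the map $h_n$ is the B\"ottcher
parametrization for $P_n$. So the Green function of $P_n$ is at most $\e_n$ at the
critical points. This gives the limit $P$ and the statements about $\Omega$.

A compact subset of a Fatou domain lies in $\mathcal B_n$ for large $n$, and $G_n$
is holomorphic along its orbit. So near it $h_n$ is univalent, with values in
$K(P_n)$. Therefore the limit $h$ exists, satisfies $P\circ h=h\circ F$, and is
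univalent or constant on each Fatou domain. If it is constant on $W$, then it is
constant on $F(W)$. So it suffices to show that $h$ is non-constant on one domain
of each cycle.

Let $W$ be a hyperbolic domain of period $p$ with return map of degree $k$, and
set $b_n=(h_n\circ\xi_W)'(0)$. The $k$-th Taylor coefficient of $P_n^p$ at the
corresponding fixed point has modulus $|b_n|^{1-k}$. It is bounded, so $b_n$ stays
away from $0$.

Let $\Delta$ be a Siegel domain of period $p$ and rotation number $\theta$. The
map $\vp_n=h_n\circ\xi_\Delta$ is continuous on $\ol\disk$ and univalent on
$\disk$, and
\[
P_n^p(\vp_n(z))=\vp_n(\lambda_nz),\qquad \lambda_n=r_n^pe^{2\pi i\theta}.
\]
Hence (2) follows from Theorem~\ref{t:equi}. Suppose now that $\partial\Delta$
contains a critical point $c$. The number $\theta$ is Diophantine, and
$|\lambda_n^k-1|\ge\frac12|e^{2\pi ik\theta}-1|$ for all $k$. Siegel's proof by
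majorants uses only lower bounds for these quantities. So the linearizing map of
$P_n^p$ with derivative $1$ at $0$ is univalent on a disk whose radius $r$ does
not depend on $n$. The image of this disk contains no critical point, whereas
$\vp_n(\ol\disk)$ contains $h_n(c)$. Thus $|\vp_n'(0)|\ge r$.

So $h$ is univalent on every Fatou domain. For $\Delta$ as above, $h(\Delta)$ is
an invariant subdisk of a Siegel disk of $P$. Its closure contains the critical
point $h(c)$, so it is the whole Siegel disk. For every $W$ the map
$P:h(W)\to h(F(W))$ is proper, so $h(W)$ is a component of $P^{-1}(h(F(W)))$. For
a periodic hyperbolic $W$ this shows that $h(W)$ is an immediate basin. Pulling
back, we get (1) for all domains.

Finally, let $B$ be a small disk around $y\in O$. For large $n$ we have
$B\subset\mathcal B_n$, and $h_n(B)$ contains a fixed neighborhood of $h(y)$. So
(3) follows from Lemma~\ref{l:semi}(2).
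\end{proof}

We will show that $P$ realizes $\sim$.

\section{Paths which survive in the limit}\label{s:tame}

\subsection{Tame paths and legs}

\begin{dfn}
A path $\gamma:[0,1]\to X$ with $\gamma^{-1}(J)$ countable is \emph{tame} if there
are paths $\gamma_n\to\gamma$ such that $h_n\circ\gamma_n$ converges, both
convergences being uniform. The limit of $h_n\circ\gamma_n$ is the continuous
extension of $h\circ\gamma$; we denote it by $\gamma^*$.
\end{dfn}

Every path in $O$ is tame. If an endpoint of a tame path lies in $O$, then we may
assume that the paths $\gamma_n$ have the same endpoint, by adding short segments.
Hence tame paths can be concatenated at points of $O$. By Lemma~\ref{l:limit}(1),
the set of points of $J(P)$ on $\gamma^*$ is compact and countable.

\begin{lem}\label{l:lift}
Let $\gamma$ be tame and let $F^k(x)=\gamma(0)$. Then some lift $\tilde\gamma$ of
$\gamma$ under $F^k$ which starts at $x$ is tame, and
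$P^k\circ\tilde\gamma^*=\gamma^*$.
\end{lem}

\begin{proof}
We may assume that $k=1$. Lift $\rho_n^{-1}\circ\gamma_n$ under $F$ to paths
$\tilde\gamma_n$ whose initial points tend to $x$. Then $h_n\circ\tilde\gamma_n$
is a lift of $h_n\circ\gamma_n$ under $P_n$. Components of preimages of small
connected sets are small, both for $F$ and, uniformly in $n$, for $P_n$. So both
sequences of lifts are equicontinuous.
\end{proof}

In particular, if $\gamma$ avoids the critical values of $F^k$, then all its lifts
are tame.

\begin{dfn}
A \emph{leg} of a Fatou domain $W$ is a path of the following kind. It starts at a
non-central point of $W$ and follows a radius to a point of $\partial W$, its
\emph{root}. It never returns to $\ol W$. It stays in $K$ up to some point, its
\emph{tip} (possibly the root), and after that it lies in $\Omega$.
\end{dfn}

Suppose that $F^k(\widetilde W)=W$, and that $F^k$ takes
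$y\in\partial\widetilde W$ to the root of a tame leg $L$ of $W$. By
Lemma~\ref{l:lift}, $L$ lifts to a tame leg of $\widetilde W$ with root $y$.

\begin{lem}\label{l:per}
All but finitely many periodic points $y\in J$ have the following properties. The
point $y$ lies on no critical orbit. If $\beta$ is a ray landing at $y$, or a
radius of a periodic hyperbolic domain ending at $y$, then $h_n$ converges
uniformly on $\ol\beta$ near $y$, and $h(\beta)$ lands at a repelling periodic
point of $P$.
\end{lem}

\begin{proof}
The curve $h(\beta)$ is a periodic external ray of $P$, or a periodic internal ray
of a superattracting basin. So it lands at a repelling or parabolic point. There
are finitely many parabolic periodic points, and finitely many external rays land
at each of them. Distinct internal rays of one basin land at distinct points,
because $K(P)$ is full. Hence, apart from finitely many $y$, the landing point $z$
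is repelling and $y$ lies on no critical orbit.

The closed curves in the cycle of $\beta$ then miss $\Sigma\cup V$, so $G_n=F$ on
them for large $n$. Thus $h_n(\beta)$ is periodic under $P_n$, with the same
period $m$ as $\beta$. We now argue as in \cite[Appendix~B]{gm93}. Take a small
disk around $z$ which the local inverse branches of $P_n^m$ contract uniformly
into itself. This disk contains a fundamental segment of the tail of $h(\beta)$,
hence the corresponding segment of $h_n(\beta)$ for large $n$. The rest of
$h_n(\beta)$ consists of the successive images of this segment under the local
branch. This gives uniform convergence.
\end{proof}

\subsection{Siegel domains have tame legs}

In this subsection $\Delta$ is a Siegel domain of period $p$ with a critical point
$c$ on its boundary.

\begin{thm}\label{t:leg}
The domain $\Delta$ has a tame leg $L$ with the following properties. The point of
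$L^*$ corresponding to the tip is not periodic under $P$. Every other point of
$J(P)$ on $L^*$ is eventually mapped into $h(\partial\Delta)$.
\end{thm}

To prove Theorem~\ref{t:leg} we need some terminology and two lemmas. A
\emph{link} is a path which follows a radius of a Fatou domain out to a boundary
point, and then a radius of another domain inwards, avoiding both centers. A
\emph{wake} of a domain $W$ at $y\in\partial W$ is the part, of potential less
than $1$, of a sector at $y$ which does not contain $W$. Wakes are Jordan domains,
and closed wakes of $W$ at different points are disjoint.

Call $y\in\partial W$ \emph{clear} for $W$ if neither $y$ nor any closed wake of
$W$ at $y$ contains a critical value of $F$, and these closed wakes meet $\Sigma$
at most in $y$. All but finitely many points of $\partial W$ are clear. Let $y$ be
clear, let $F(\widetilde W)=W$, and let $\tilde y\in\partial\widetilde W$ be a
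preimage of $y$. Then on each closed wake at $y$ there is an inverse branch of $F$
which takes $y$ to $\tilde y$ and takes the wake into a wake of $\widetilde W$.

Given maps $g_1,g_2$ and a word $u=u_1\dots u_m$ in the letters $1,2$, we write
$|u|=m$ and $g_u=g_{u_1}\circ\dots\circ g_{u_m}$.

\begin{lem}\label{l:ifs}
There are a wake $N$ of $\Delta$, a tame link $\gamma$ which starts in $\Delta$,
enters $N$ and ends at a point $a\in N$, an integer $q$, and inverse branches
$g_1,g_2:\ol N\to N$ of $F^q$ with disjoint images, such that:
\begin{enumerate}
\item $a$ is joined to $g_i(a)$ by a tame path $A_i\subset N\cap K$, which is a
finite concatenation of links and of arcs inside Fatou domains; all domains met by
$A_i$ and $\gamma$ are iterated preimages of $\Delta$;
\item for each compact $Z\subset N$ and large $n$ we have
$G_n^q\circ g_i=\mathrm{id}$ on $Z$;
\item $\diam\,g_u(\ol N)\to0$ uniformly as $|u|\to\infty$.
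\end{enumerate}
\end{lem}

\begin{proof}
Since $F$ is injective on $\ol\Delta$ and $c$ is critical, there is a domain
$W_0\ne\Delta$ with $c\in\partial W_0$ and $F(W_0)=F(\Delta)$. Let $\gamma_0$ be a
link from $\Delta$ through $c$ to $W_0$. The paths $G_n\circ\gamma_0$ lie in
$\Sigma$ and converge. By Lemma~\ref{l:limit}(2) the paths
$P_n\circ h_n\circ\gamma_0$ are equicontinuous, hence so are $h_n\circ\gamma_0$.
Thus $\gamma_0$ is tame. Lifting it repeatedly under $F^p$, we get tame links
$\gamma_j$ from $\Delta$ through points $c_j\in\partial\Delta$ to domains
$W_j\ne\Delta$. The points $c_j$ are distinct.

Choose $j_0$ so that $F^l(c_j)$ is clear for $F^l(\Delta)$ whenever $j\ge j_0$ and
$0\le l<p$. Set $\gamma=\gamma_{j_0}$ and $W=W_{j_0}$. Let $a$ be the endpoint of
$\gamma$, and let $N$ be the wake at $c_{j_0}$ which contains $W$. For $j>j_0$,
pulling back along the cycle of $\Delta$ gives an inverse branch of
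$F^{(j-j_0)p}$ on $\ol N$. It takes $N$ into a wake at $c_j$, and takes $a$ to the
endpoint of $\gamma_j$.

Choose $k$ with $F^k(W)=\Delta$. Lift $\gamma_j$ under $F^k$ to a tame link which
starts in $W$ and passes through a point $y_j\in\partial W$. For large $j$ we have
$y_j\ne c_{j_0}$, and $F^l(y_j)$ is clear for $F^l(W)$ for all $0\le l\le k$. So we
can continue pulling back along this link. We get an inverse branch $e_j$ of an
iterate of $F$ which maps $\ol N$ into a closed wake of $W$ at $y_j$, and hence
into $N$. The link, preceded by an arc in $W$, joins $a$ to $e_j(a)$ in $N\cap K$.

Take two large indices $j\ne j'$ and set $g_1=e_j\circ e_{j'}$,
$g_2=e_{j'}\circ e_j$. These are branches of one iterate $F^q$, and their images
are disjoint. The path from $a$ to $e_j(a)$, followed by the $e_j$-image of the
path from $a$ to $e_{j'}(a)$, is tame by Lemma~\ref{l:lift}. This is $A_1$, and
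$A_2$ is similar.

The sets $F^l(g_i(Z))$, $0\le l\le q$, are compact subsets of open wakes at clear
points. So they miss $\Sigma\cup V$, which gives (2). Finally, $g_u(N)$ lies
between two rays with a common landing point, and both its angular width and its
potential are at most $d^{-q|u|}$. Hence it is the image in $X$ of a small subset
of $\C$, which gives (3).
\end{proof}

The set $N\cap\Omega$ is connected. Choose a point $b$ in it, and arcs
$B_i\subset N\cap\Omega$ from $b$ to $g_i(b)$. Let $Z\subset N$ be a compact set
whose interior contains $g_i(\ol N)$, $A_i$ and $B_i$ for $i=1,2$. Let
$A_{i,n}\subset Z$ be paths which show that $A_i$ is tame and which have the same
endpoints as $A_i$. By Lemma~\ref{l:ifs}(2), for large $n$ and all words $u$,
\begin{equation}\label{e:branch}
P_n^{q|u|}\circ h_n\circ g_u=h_n\quad\text{on }Z.
\end{equation}

\begin{lem}\label{l:word}
There is a constant $C$ such that for large $n$ there is an infinite word $w^n$
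with the following property. For every initial segment $u$ of $w^n$ and $i=1,2$,
the sets $h_n(g_u(A_{i,n}))$ and $h_n(g_u(B_i))$ have diameter at most
$C(2/3)^{|u|/2}$.
\end{lem}

\begin{proof}
\emph{Covering the paths.} Cut the links at their points in $J$. Since $h$ is
univalent on each component of $O$, this divides $A_1^*,A_2^*,B_1^*,B_2^*$ into
finitely many simple arcs, say $M$ of them. These arcs lie in the basin of
infinity and in the closures of iterated preimages of the Siegel disk $h(\Delta)$.
So they miss all superattracting cycles, and an orbit of $P$ which arrives at one
of them visits each critical point at most once. Hence the local degree of any
iterate of $P$, at a point which it maps to these arcs, is at most
$\delta=2^{d-1}$.

Let $m_0$ be a large integer, to be chosen below. Cut the $M$ arcs into short
subarcs $\alpha_\nu^*$, and take thin Jordan neighborhoods $U_\nu$ of the subarcs,
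so that no point lies in more than $2M$ of the sets $U_\nu$. If these sets are
small enough, then for large $n$ and $m\le m_0$ every component of
$P_n^{-qm}(U_\nu)$ maps onto $U_\nu$ with degree at most $\delta$. Choose closed
Jordan disks $U_\nu'\subset U_\nu$ containing $\alpha_\nu^*$ in their interiors.
Let $\alpha_{\nu,n}$ be the piece of $A_{i,n}$ or $B_i$ which corresponds to
$\alpha_\nu^*$. For large $n$ we have $h_n(\alpha_{\nu,n})\subset U_\nu'$, and
$\alpha_{\nu,n}$ contains a point $x_\nu\in\mathcal B_n$. Fix such an $n$.

For a word $u$, let $U_{\nu,u}$ be the component of $P_n^{-q|u|}(U_\nu)$ which
contains $h_n(g_u(\alpha_{\nu,n}))$; it exists by \eqref{e:branch}. By its
\emph{degree} we mean its degree over $U_\nu$. All these components are simply
connected and lie in a disk which does not depend on $n$. For distinct words $u$
of one length, the points $h_n(g_u(x_\nu))$ are distinct preimages of $h_n(x_\nu)$
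by Lemma~\ref{l:semi}(2). Therefore
\begin{equation}\label{e:count}
\parbox{0.8\textwidth}{given $\nu$ and $m$, a component of degree $k$ equals
$U_{\nu,u}$ for at most $k$ words $u$ of length $m$.}
\end{equation}

\emph{Forbidden words.} Let $S$ be a large constant. Call $u$ \emph{good} if every
$U_{\nu,u}$ has degree at most $\delta$ and area at most $S(2/3)^{|u|}$. The empty
word is good. Call a word $iu$, where $i$ is a letter, \emph{forbidden} if $u$ is
good and $iu$ is not. By induction on the length, a word with no forbidden factor
is good.

We estimate the number $f_m$ of forbidden words $iu$ of length $m$. Since
$P_n^q(U_{\nu,iu})=U_{\nu,u}$, all their components have degree at most
$d^q\delta$. Suppose that $U_{\nu,iu}$ has degree greater than $\delta$. Then
$m>m_0$, and $U_{\nu,iu}$ contains a critical point of $P_n^q$. There are fewer
than $d^q$ such points. Each of them occurs for at most $2M$ values of $\nu$,
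since its image under $P_n^{qm}$ lies in $U_\nu$. By \eqref{e:count} this accounts
for at most $C_1=2Md^{2q}\delta$ words. Observe that $C_1$ does not depend on
$m_0$.

For given $\nu$ and $m$, distinct components are disjoint. So at most a constant
times $(3/2)^m/S$ of them have area greater than $S(2/3)^m$. Using \eqref{e:count}
again, for any $\epsilon>0$ we can choose $S$, depending on the cover but not on
$n$, so that
\[
f_m\le\epsilon(3/2)^m\ \ (m\le m_0),\qquad
f_m\le C_1+\epsilon(3/2)^m\ \ (m>m_0).
\]
Choose $m_0$ and $\epsilon$ so that these bounds imply
$\sum_{m\ge1}f_m(4/7)^{m-1}\le1/4$.

\emph{Avoiding forbidden words.} Let $t_m$ be the number of words of length $m$
with no forbidden factor. We show by induction that $t_{m+1}\ge\frac74t_m$. Add a
letter on the right of such a word. If the result has a forbidden factor, then it
ends in one. Hence
\[
t_{m+1}\ge2t_m-\sum_{j=1}^{m+1}f_jt_{m+1-j}
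\ge t_m\Big(2-\sum_{j\ge1}f_j(4/7)^{j-1}\Big)\ge\tfrac74t_m .
\]
So $t_m>0$ for all $m$. By K\"onig's lemma there is an infinite word $w^n$ with no
forbidden factor, and all its initial segments are good.

Let $u$ be good. Let $E$ be the component of $P_n^{-q|u|}(U_\nu')$ containing
$h_n(g_u(\alpha_{\nu,n}))$. The annulus $U_{\nu,u}\sm E$ has modulus at least
$\mu=\delta^{-1}\min_\nu\mathrm{mod}(U_\nu\sm U_\nu')$. Every curve going around
this annulus has length at least $2\,\diam\,E$. By the length-area inequality,
$(\diam\,E)^2\le S(2/3)^{|u|}/(4\mu)$. It remains to sum over $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:leg}]
For an infinite word $w=w_1w_2\dots$, let $A(w)$ be the concatenation of the paths
\[
A_{w_1},\quad g_{w_1}(A_{w_2}),\quad g_{w_1w_2}(A_{w_3}),\quad\dots,
\]
parametrized on a fixed sequence of intervals. Define $B(w)$ in the same way from
$B_1,B_2$. By Lemma~\ref{l:ifs}(3) both converge to the same point $e(w)\in J$. Let
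$\Lambda(w)$ be the path which runs from $a$ to $e(w)$ along $A(w)$, and then to
$b$ along $B(w)$ reversed.

Take $w=\lim w^n$. Build $\Lambda_n$ in the same way from the word $w^n$ and the
paths $A_{i,n}$, $B_i$. Then $\Lambda_n\to\Lambda(w)$ uniformly. By
\eqref{e:branch}, the $h_n$-images of the pieces of a fixed depth are lifts of
equicontinuous paths under a fixed iterate of $P_n$, so they are equicontinuous.
By Lemma~\ref{l:word} and the continuity of $h_n$ at $e(w^n)$, the $h_n$-image of
the part of $\Lambda_n$ beyond depth $m$ has diameter $O((2/3)^{m/2})$, uniformly
in $n$. Hence $\Lambda(w)$ is tame. By Lemma~\ref{l:lift}, so are $\Lambda(1w)$
and $\Lambda(2w)$.

Let $z_i$ be the point of $\Lambda(iw)^*$ corresponding to $e(iw)$. It lies in
$J(P)$, being a limit both of points of $K(P)$ and of escaping points. Also
$P^q(z_1)=P^q(z_2)$. Suppose that $z_1$ and $z_2$ are both periodic. Then they
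coincide, and $P^q$ is injective near this periodic point of $J(P)$. But as $x$
tends to $e(w)$ along $B(w)$, the distinct points $h(g_1(x))$ and $h(g_2(x))$ tend
to $z_1$ and have the same image under $P^q$. This is a contradiction.

So some $z_i$ is not periodic. Let $L$ be $\gamma$ followed by $\Lambda(iw)$. This
is a tame leg of $\Delta$ with tip $e(iw)$. Any other point of $J(P)$ on $L^*$
comes from a link, so it lies on the boundary of $h(W')$ for an iterated preimage
$W'$ of $\Delta$. It is therefore eventually mapped into $h(\partial\Delta)$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Let $\Hc$ be the set of pairs $(x,z)\in X\times\C$ such that $h_n(x_n)\to z$ for
some sequence $x_n\to x$. This is the limit of the graphs of the maps $h_n$, and
it is closed. By a \emph{loop} we mean a closed tame path based at a point of $O$.
A loop \emph{separates} $x$ and $x'$ if it misses these points and has different
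winding numbers around them.

\begin{lem}\label{l:wind}
Let $(x,z),(x',z')\in\Hc$, and let a loop $\Gamma$ separate $x$ and $x'$. Then $z$
and $z'$ do not lie in one component of $\C\sm\Gamma^*$.
\end{lem}

\begin{proof}
Suppose that $z\notin\Gamma^*$. Take closed paths $\Gamma_n\to\Gamma$ with
$h_n\circ\Gamma_n\to\Gamma^*$, and points $x_n\to x$ with $h_n(x_n)\to z$. By
Lemma~\ref{l:semi}(1), for large $n$ the winding number of $h_n\circ\Gamma_n$
around $h_n(x_n)$ equals that of $\Gamma_n$ around $x_n$. Hence the winding number
of $\Gamma^*$ around $z$ equals that of $\Gamma$ around $x$. The same holds for
$z'$ and $x'$.
\end{proof}

\begin{lem}\label{l:sep}
Let $x\ne x'$ be points of $J$. Then there are loops separating $x$ and $x'$, and
no point of $J(P)$ lies on $\Gamma^*$ for all such loops $\Gamma$.
\end{lem}

\begin{proof}
In each case below we construct separating loops. Suppose that $z\in J(P)$ lies on
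$\Gamma^*$ for all of them. Recall that only finitely many external rays land at
an iterated preimage of a repelling periodic point.

Assume first that $[x,x']$ meets no Fatou domain. By Lemma~\ref{l:thin} it has
infinitely many interior points $y$ which are eventually mapped to periodic points
with the properties from Lemma~\ref{l:per}. For each such $y$ take two rays
landing at $y$ which separate $x$ from $x'$. Truncate them and join their ends by
an arc in $\Omega$. By Lemmas~\ref{l:per} and~\ref{l:lift} we get a loop $\Gamma$,
and it separates $x$ and $x'$. The only point of $J(P)$ on $\Gamma^*$ is the common
landing point of the two corresponding rays of $P$, and it is an iterated preimage
of a repelling periodic point. So $z$ is such a point and infinitely many rays
land at it, a contradiction.

Assume now that $[x,x']$ passes through a Fatou domain $W$. The points $r_W(x)$
and $r_W(x')$ divide $\partial W$ into two open arcs $T_1,T_2$. Let $L_1,L_2$ be
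tame legs of $W$ with roots in $T_1,T_2$; we will see below that such legs exist.
Join their initial points in $W$ and their final points in $\Omega$. The resulting
loop crosses $[x,x']$ inside $W$ with intersection number $\pm1$. Outside $W$ it
misses $[x,x']$, because the part of $L_i$ in $K\sm W$ is retracted by $r_W$ to the
root of $L_i$. So this loop separates $x$ and $x'$, and $z\in L_1^*\cup L_2^*$.
Since $L_1$ and $L_2$ were arbitrary, one of the two arcs, call it $T$, has the
following property:
\begin{equation}\label{e:all}
z\in L^*\ \text{ for every tame leg $L$ of $W$ with root in $T$.}
\end{equation}

Suppose that $W$ is eventually mapped onto a periodic hyperbolic domain. Periodic
points are dense in the boundary of that domain. By Lemma~\ref{l:per}, at all but
finitely many of them a radius and a ray form a tame leg. Lifting these legs, we
get infinitely many tame legs of $W$ with distinct roots in any given arc of
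$\partial W$. By \eqref{e:all}, $z$ is again an iterated preimage of a repelling
periodic point at which infinitely many rays land, a contradiction.

Otherwise $F^k(W)=\Delta$ for some $k$, where $\Delta$ is as in
Theorem~\ref{t:leg}. Let $p$ and $\theta$ be the period and rotation number of
$\Delta$, and let $L$ be the leg given by that theorem. Let $y_j\in\partial\Delta$
be the point which $F^{jp}$ maps to the root of $L$. The points $y_j$ are
equidistributed. Hence, for any arc $T'\subset\partial W$, the set of $j$ with
$y_j\in F^k(T')$ has positive lower density. For each such $j$, the leg $L$ lifts
under $F^{k+jp}$ to a tame leg of $W$ with root in $T'$. Taking $T'=T$ and using
\eqref{e:all}, we see that
\begin{equation}\label{e:dens}
P^{k+jp}(z)\in L^*\cap J(P)\ \text{ for a set of $j$ of positive lower density.}
\end{equation}

The point of $L^*$ corresponding to the tip is not periodic, so it occurs in
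\eqref{e:dens} at most once. By Theorem~\ref{t:leg} the orbit of $z$ therefore
reaches $h(\partial\Delta)$. Hence there are a domain $\Delta'$ in the cycle of
$\Delta$ and $\zeta\in\partial\disk$ such that, with $\vp=h\circ\xi_{\Delta'}$,
\[
P^{k+jp}(z)=\vp(e^{2\pi ij\theta}\zeta)\quad\text{for all large $j$.}
\]
The map $\vp$ is continuous on $\ol\disk$, and it is holomorphic and non-constant
on $\disk$. The set $L^*\cap J(P)$ is compact and countable. So its preimage in
$\partial\disk$ is closed, and it has measure zero by the theorem of F.~and
M.~Riesz. An orbit of an irrational rotation visits a closed null set with density
zero. This contradicts \eqref{e:dens}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $x\in J$ set $C_x=\{z:(x,z)\in\Hc\}$. Let $B$ run over a nested basis of closed
disk neighborhoods of $x$. Then $C_x$ is the intersection of the Hausdorff limits
of the continua $h_n(B)$, so it is a continuum. It misses $h(O)$ by
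Lemma~\ref{l:limit}(3). Since $\Hc$ is closed and contains the graph of
$h|_\Omega$, the set $C_x$ contains $\Imp(t)$ for every $t\in x$.

Suppose that $z\in J(P)$ belongs to $C_x$ and $C_{x'}$ with $x\ne x'$. By
Lemma~\ref{l:wind}, $z\in\Gamma^*$ for every loop $\Gamma$ separating $x$ and
$x'$, contrary to Lemma~\ref{l:sep}. So the sets $C_x\cap J(P)$ are pairwise
disjoint. Since impressions cover $J(P)$, we get $C_x\cap J(P)=I_x$.

It remains to show that $I_x$ is connected. Let $U$ be a Fatou component of $P$
which meets $C_x$. By Lemma~\ref{l:limit}(1), $U$ is bounded and disjoint from
$h(O)$. Hence it is disjoint from $\Gamma^*\subset\ol{h(O)}$ for every loop
$\Gamma$. Let $z'\in U$. The maps $h_n$ are onto, so $(x',z')\in\Hc$ for some $x'$,
and $x'\in J$ because $z'\notin h(O)$. Lemmas~\ref{l:wind} and~\ref{l:sep} now give
$x'=x$. Thus $\ol U\subset C_x$.

Suppose that $I_x$ is the disjoint union of non-empty compact sets $Y_1,Y_2$. The
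boundary of each $U$ as above is connected, so it lies in one of them. Add to
$Y_i$ all the components $U$ with $\partial U\subset Y_i$. The resulting two sets
are closed and disjoint, and their union is the continuum $C_x$, a contradiction.

Hence $P$ realizes $\sim$. As explained after Definition~\ref{d:real}, it follows
that $\sim_P$ coincides with $\sim$, and that the topological polynomial is the
finest locally connected model of $P$. By Lemma~\ref{l:limit}, $h$ maps each
periodic Siegel domain onto a Siegel disk of $P$ with the same rotation number.
\end{proof}

\end{document}
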